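# Weyl group symmetry of $(q,t)$-characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paganelli proved that the braid group acts by monomial automorphisms on the quantum torus of $\ell$-weights of a quantum affine algebra. She proposed this as a first step towards quantizing the Frenkel–Hernandez Weyl group action. We construct that quantization in all finite types. Its leading term is the braid action, and its Laurent polynomial invariants form exactly the quantum Grothendieck ring. The construction extends to all symmetrizable Kac–Moody types and, in non-simply-laced type, to a larger Weyl group. It yields quantum $QQ$-systems in all types and a closed positive formula for their solutions.

## 1. Introduction

### 1.1 Notation

Let $\mathfrak g$ be a simple Lie algebra with Cartan matrix $(C_{ij})_{i,j\in I}$, minimal symmetrizer $(d_i)$ and Weyl group $W$. We write $r$ for the spectral parameter $q^r$. Let $\mathcal M'$ be the free multiplicative abelian group on the $\Psi_{i,r}$, $(i,r)\in I\times\mathbb Z$. Let $\mathcal M$ be the subgroup generated by the $Y_{i,r}=\Psi_{i,r-d_i}\Psi_{i,r+d_i}^{-1}$, graded by $\operatorname{wt}Y_{i,r}=\omega_i$.

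The quantum Cartan matrix has entries $C_{ii}(\zeta)=\zeta^{d_i}+\zeta^{-d_i}$ and $C_{ij}(\zeta)=(\zeta^{C_{ij}}-\zeta^{-C_{ij}})/(\zeta-\zeta^{-1})$ for $i\ne j$. Let $c_{ij}(u)$ and $\tilde c_{ij}(u)$ be the coefficients of $\zeta^u$ in this matrix and in its inverse, expanded at $0$. The bicharacter of [P] is
$$\Omega'(\Psi_{i,r},\Psi_{j,s})=F_{ij}(r-s)-F_{ij}(s-r),\qquad F_{ij}(m)=\sum_{l\ge1}\tilde c_{ij}\big(m-(2l-1)d_j\big).\tag{1}$$
The quantum torus $\mathcal Y'_t$ has $\mathbb Z[t^{\pm1/2}]$-basis $[m]$, $m\in\mathcal M'$, and product $[m][m']=t^{\Omega'(m,m')/2}[mm']$. The $[m]$ with $m\in\mathcal M$ span the subalgebra $\mathcal Y_t$. Put
$$S_{i,p}=\prod_{j,u}\Psi_{j,p+u}^{-c_{ij}(u)},\qquad A_{i,r}=\prod_{j,u}Y_{j,r+u}^{c_{ji}(u)}=S_{i,r+d_i}S_{i,r-d_i}^{-1}.$$
The braid operator $T_i$ of Chari and Frenkel–Hernandez [C, FH2] fixes $\Psi_{j,r}$ for $j\ne i$, and $T_i^{\pm1}\Psi_{i,r}=\Psi_{i,r}S_{i,r\mp d_i}$.

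Let $K_{i,t}\subset\mathcal Y_t$ be the subalgebra generated by the $[Y_{j,r}^{\pm1}]$, $j\ne i$, and the $[Y_{i,r}]+[Y_{i,r}A_{i,r+d_i}^{-1}]$. The quantum Grothendieck ring is $K_t=\bigcap_iK_{i,t}$. It contains the $(q,t)$-characters of the simple modules [N, H, FHOO].

### 1.2 Previous results

Paganelli's main theorem [P] states that each $T_i$ preserves $\Omega'$, and hence acts on $\mathcal Y'_t$. She deduces quantum $QQ$-systems in simply-laced type. Fujita–Murakami [FuM] studied related braid actions and Hermitian forms in all symmetrizable types.

At $t=1$ much more is known. Frenkel–Hernandez [FH1] defined an action of $W$ on a direct sum of completions of $\mathbb Z[\mathcal M]$. Its leading terms are the braid operators, and its invariant Laurent polynomials form the ring of $q$-characters. Zeitlin [Z] gives a geometric proof of the Weyl relations. The resulting $Q$-variables solve the $QQ$-system [FH2] and have positive coefficients [GHL]. In simply-laced type they are characters of simple modules [KLLPW]. For finite periodic quivers, including those attached to $q$ a root of unity, Weyl groups act by cluster transformations [IIO, I].

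Quantizing the Frenkel–Hernandez action is posed as a goal in the introduction of [P]. To my knowledge it has remained open.

### 1.3 New results

For a homomorphism $v:\mathcal M'\to\mathbb R$, let $\widehat{\mathcal Y}'_t(v)$ be the ring of series $\sum c_m[m]$, $c_m\in\mathbb Z[t^{\pm1/2}]$, that have finitely many terms with $v(m)\ge N$ for each $N$.

Following [FH1], let $\widetilde{\mathcal Y}^w_t$ be the ring of series supported on $\mathcal M$ that have finitely many terms of each weight, with $w(\operatorname{wt}m)$ confined to finitely many cones $\lambda-\sum_i\mathbb N\alpha_i$. Put $\Pi_t=\bigoplus_{w\in W}\widetilde{\mathcal Y}^w_t$.

**Theorem A.** *There are homomorphisms $v_w:\mathcal M'\to\mathbb R$, $w\in W$, extending $m\mapsto\operatorname{ht}(w\operatorname{wt}m)$, and continuous algebra isomorphisms $\theta_i:\widehat{\mathcal Y}'_t(v_{ws_i})\to\widehat{\mathcal Y}'_t(v_w)$, such that $\theta_i$ fixes $[\Psi_{j,r}]$ for $j\ne i$ and*
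$$\theta_i[\Psi_{i,r}]=\sum_{k\ge0}\big[\Psi_{i,r}S_{i,r\mp(2k+1)d_i}\big]\qquad\text{if }\pm w\alpha_i>0.\tag{2}$$
*They have the following properties.*

1. *They define an action of $W$ on $\Pi'_t=\bigoplus_w\widehat{\mathcal Y}'_t(v_w)$.*
2. *The action preserves $\Pi_t$, where it specializes at $t=1$ to the action of* [FH1].
3. *The leading term of $\theta_i[m]$ is $[T_i^{\pm1}m]$.*

Thus the main theorem of [P] is the leading term of the assertion that $\theta_i$ is multiplicative.

**Theorem B.** *For $f\in\mathcal Y'_t$, embedded diagonally in $\Pi'_t$, the following are equivalent:*

1. *$f\in K_t$;*
2. *$f$ is $W$-invariant;*
3. *for each $i$, at least one component of $s_i\cdot f$ is a finite sum.*

**Theorem C.** *On completions of the skew field of fractions, the Weyl group action exists for every symmetrizable generalized Cartan matrix, with the quantum Cartan matrix* (10). *In types $B_n,C_n,F_4,G_2$ it is the restriction of an action of two commuting copies of the Weyl group of type $A_{2n-1},D_{n+1},E_6,D_4$, respectively.*

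The precise statement is Theorem 4.1, which holds for any bi-infinite word on any graph, applied to the words of §5.

**Theorem D.** *Put $Q_{w\omega_i,r}=\theta_w[\Psi_{i,r}]\in\widehat{\mathcal Y}'_t(v_e)$. In every finite type, if $ws_i>w$, then*
$$Q_{w\omega_i,p-d_i}\,Q_{ws_i\omega_i,p+d_i}-t^{-1}Q_{ws_i\omega_i,p-d_i}\,Q_{w\omega_i,p+d_i}=\prod_{j\ne i}\prod_uQ_{w\omega_j,p+u}^{-c_{ij}(u)},$$
*and the factors on the right commute. Each $Q_{w\omega_i,r}$ is given by the closed formula* (12). *Its coefficients lie in $\mathbb N[t^{\pm1}]$, and in types $A$ and $B$ they are $0$ or $1$.*

In simply-laced type, [P] obtains a relation of this shape in a quantum cluster algebra. Her exponent of $t$ is $-\frac32-\frac12\tilde c_{ii}(3)+\frac12\sum_{k\sim i}\tilde c_{ki}(2)$. This equals $-1$, because $\sum_{k\sim i}\tilde c_{ki}(2)=1+\tilde c_{ii}(3)$.

**Sources of ideas.** The sums $\sum_pS_{i,p}$ are Feigin's lattice screening charges (see [Pu]). Formula (2) is a discrete noncommutative form of the geometric Pitman transform [BBO]. The unfolding in §5 is, in finite type, that of Fujita–Oh [FO]. The use of dominant monomials in §6 follows [FrM, H]. Formula (12) is a semi-infinite quantum analogue of the $\mathbf i$-trail formula of [BZ]. The proofs use only standard facts on Coxeter groups and quantum groups.

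## 2. Words and their quantum tori

Let $\Gamma$ be a finite graph without loops, with vertex set $J$ and $g_{ab}$ edges between $a$ and $b$. Let $\mathsf g$ be the Kac–Moody algebra with Cartan matrix $\mathsf c_{ab}=2\delta_{ab}-g_{ab}$, simple roots $\alpha_a$ and Weyl group $\mathsf W$. The defining relations of $\mathsf W$ are $s_a^2=1$, $(s_as_b)^2=1$ if $g_{ab}=0$, and $(s_as_b)^3=1$ if $g_{ab}=1$.

A **word** is a family of locally finite sets $X_a\subset\mathbb R$, $a\in J$, each meeting every interval of some fixed length, with $X_a\cap X_b=\emptyset$ when $g_{ab}>0$. A *letter* is a pair $(a,p)$ with $p\in X_a$.

Let $M$ be the free multiplicative abelian group with one variable for each $a$ and each component of $\mathbb R\setminus X_a$. Write $z_a(x)$ for the variable whose interval contains $x$. For $p\in X_a$, write $z_a(p^-)$ and $z_a(p^+)$ for the variables just left and just right of $p$. Put
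$$N_a(p)=\prod_{b\ne a}z_b(p)^{g_{ab}},\qquad S_a(p)=z_a(p^-)^{-1}z_a(p^+)^{-1}N_a(p).$$

**Lemma 2.1.** *For $x_0\notin\bigcup_aX_a$, the $S_a(p)$ and the $z_a(x_0)$ form a basis of $M$. There is a unique skew-symmetric bicharacter $\Lambda:M\times M\to\mathbb Z$ with*
$$\Lambda(S_a(p),z_b(x))=\delta_{ab}\operatorname{sgn}(x-p),\qquad\Lambda(z_a(x),z_b(x))=0.\tag{3}$$
*It satisfies $\Lambda(S_a(p),S_b(p'))=-\mathsf c_{ab}\operatorname{sgn}(p'-p)$.*

*Proof.* Move away from $x_0$, crossing one letter at a time and taking coincident letters in any order. Crossing $(a,p)$ replaces the current variable $z_a$ by $S_a(p)^{-1}z_a^{-1}N_a(p)$. This triangular change of variables proves the first claim.

The first condition in (3) gives the stated values on pairs of $S$'s, and these are skew-symmetric. So there is a unique $\Lambda$ satisfying the first condition, and the second at $x=x_0$. The replacement above keeps the current variables pairwise orthogonal, so the second condition holds for all $x$. ∎

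Let $\Bbbk=\mathbb Q(t^{1/2})$. Let $\mathcal T$ be the $\Bbbk$-algebra with basis $[m]$, $m\in M$, and product $[m][m']=t^{\Lambda(m,m')/2}[mm']$. In formulas in $\mathcal T$, products inside brackets are taken in $M$, and we omit the brackets around a single $z_a(x)$, $S_a(p)$ or $N_a(p)$. By (3), $\Lambda(z_a(p^-),z_a(p^+))=-1$, and therefore
$$z_a(p^-)\,S_a(p)\,z_a(p^+)=t^{1/2}N_a(p).\tag{4}$$
Replacing $x$ by $-x$ and $t^{1/2}$ by $t^{-1/2}$ preserves this whole set-up. We call this *mirror symmetry*.

The algebra $\mathcal T$ is an increasing union of Noetherian domains, so it has a skew field of fractions $\mathcal F$. For a homomorphism $v:M\to\mathbb R$ put
$$\deg_v\sum c_m[m]=\max\{v(m):c_m\ne0\}.$$
Then $-\deg_v$ extends to a valuation of $\mathcal F$. The completion $\mathcal F_v$ is a skew field. The closure of $\mathcal T$ in $\mathcal F_v$ consists of the **$v$-series**: sums $\sum c_m[m]$ with finitely many terms above each degree.

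Call $v$ **admissible** if $v(S_a(p))=\nu(\alpha_a)p+O(1)$ for some real linear form $\nu$ on the root lattice that vanishes on no real root. We call $\nu$ the *slope* of $v$. By Lemma 2.1, every such $\nu$ occurs.

## 3. The reflections

Put
$$U_a^+(x)=\sum_{p\in X_a,\ p<x}S_a(p),\qquad U_a^-(x)=\sum_{p\in X_a,\ p>x}S_a(p).$$
Let $v$ be admissible and let $\varepsilon=\varepsilon_a(v)$ be the sign of $\nu(\alpha_a)$. Then $U_a^\varepsilon(x)$ is a $v$-series of degree $\nu(\alpha_a)x+O(1)$. Define $vs_a:M\to\mathbb R$ by
$$(vs_a)(z_b(x))=v(z_b(x))+\delta_{ab}\deg_vU_a^\varepsilon(x).$$
We have $(vs_a)(S_b(p))=\nu(\alpha_b-\mathsf c_{ab}\alpha_a)p+O(1)$. So $vs_a$ is admissible, with slope $\nu\circ s_a$.

**Proposition 3.1.** *There is a unique degree-preserving $\Bbbk$-algebra homomorphism $\theta_a:\mathcal F_{vs_a}\to\mathcal F_v$ that fixes $z_b(x)$ for $b\ne a$ and satisfies*
$$\theta_a(z_a(x))=t^{\varepsilon/2}z_a(x)U_a^\varepsilon(x)=t^{-\varepsilon/2}U_a^\varepsilon(x)z_a(x)=\sum_{\varepsilon(x-p)>0}[z_a(x)S_a(p)].\tag{5}$$
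*Moreover $vs_as_a=v$ and $\theta_a\theta_a=\mathrm{id}$. If $\varepsilon=+$, then*
$$\theta_a(S_a(p))=U_a^+(p^-)^{-1}-U_a^+(p^+)^{-1},\qquad\theta_a(U_a^-(x))=U_a^+(x)^{-1}.\tag{6}$$

*Proof.* By mirror symmetry assume $\varepsilon=+$. Drop the index $a$ and write $U=U^+$. The three expressions in (5) agree by (3).

*Step 1: relations.* The element $U(x)$ commutes with every $z_b(y)$, $b\ne a$. For $x<y$ put $P=U(y)-U(x)$. Then $PU(x)=t^2U(x)P$, so
$$z(x)U(x)\,z(y)U(y)=t\,z(x)z(y)\,U(x)U(y),$$
$$z(y)U(y)\,z(x)U(x)=z(y)z(x)\big(tU(x)+t^{-1}P\big)U(x)=t\,z(y)z(x)\,U(x)U(y).$$
The proposed images are nonzero and obey the same commutation relations as the variables. They therefore define a homomorphism $\theta:\mathcal T\to\mathcal F_v$.

*Step 2: degrees.* Choose a translation-invariant total order on $M$ for which $v(m)<v(m')$ implies $m<m'$. Every nonzero $v$-series has a leading monomial, and leading monomials multiply.

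Call $p\in X_a$ a *record* if $S(p)>S(p')$ for all $p'<p$. Since $v(S(p))\to\pm\infty$ as $p\to\pm\infty$, the records form an increasing sequence $(\rho_k)_{k\in\mathbb Z}$, unbounded in both directions. Define endomorphisms $\ell,\ell'$ of $M$ that fix the $z_b(x)$, $b\neq a$, and satisfy
$$\ell(z(x))=z(x)S(\rho_k),\qquad\ell'(z(x))=z(x)S(\rho_{k+1})\qquad(\rho_k<x<\rho_{k+1}).$$
Then $\ell'(S(\rho_k))=S(\rho_{k+1})^{-1}$. Hence $\ell'\ell=\mathrm{id}$, and $\ell$ is injective.

By definition, $\deg_v\theta[m]=(vs_a)(m)$ for all $m$. If $m$ has nonnegative exponents, then $\theta[m]$ is a $v$-series with leading monomial $\ell(m)$. These leading monomials are distinct, so $\deg_v\theta(f)=\deg_{vs_a}f$ for every polynomial $f$. Multiplying by a monomial gives the same for all $f\in\mathcal T$. Hence $\theta$ extends uniquely to $\mathcal F$, and then to $\mathcal F_{vs_a}$.

*Step 3: formula* (6). Apply $\theta$ to (4). The right side is fixed, so $U(p^-)\,\theta(S(p))\,U(p^+)=S(p)$. As $S(p)=U(p^+)-U(p^-)$, the first formula follows. The sum of these formulas over $p>x$ telescopes, and $U(y)^{-1}\to0$ as $y\to+\infty$. This gives the second.

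*Step 4: involution.* We have $\varepsilon_a(vs_a)=-$. By Steps 1–2 and mirror symmetry, the composite $\mathcal F_{vs_as_a}\to\mathcal F_{vs_a}\to\mathcal F_v$ is defined. It sends $z(x)$ to
$$\theta\big(t^{-1/2}z(x)U^-(x)\big)=z(x)U(x)U(x)^{-1}=z(x).$$
It fixes all variables and preserves degrees. So $vs_as_a=v$ and the composite is the identity. ∎

**Lemma 3.2.** *Let $n\in M$ involve no variable $z_a(\cdot)$. For $y<x$ outside $X_a$, the map $\theta_a$ fixes the finite sum*
$$\sum_{p\in X_a,\ y<p<x}[\,n\,z_a(y)S_a(p)z_a(x)\,].\tag{7}$$
*If $\varepsilon_a(v)=+$ and $m=n\,z_a(x)^k$ with $k\ge0$, then*
$$\theta_a[m]=t^{-k^2/2}\,U_a^+(x)^k\,[m].\tag{8}$$
*For $k=1$ this equals $\sum_{p<x}[mS_a(p)]$.*

*Proof.* We may assume $\varepsilon=+$, and we keep the notation of the previous proof. By (3), the sum (7) is a scalar multiple of $[n]\,z(y)(U(x)-U(y))z(x)$. By (5) and (6), $\theta$ sends this product to
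$$[n]\,z(y)U(y)\big(U(y)^{-1}-U(x)^{-1}\big)U(x)z(x),$$
which is the same element. Formula (8) follows from (5) and $z(x)U(x)=t^{-1}U(x)z(x)$. ∎

## 4. The Weyl group relations

**Theorem 4.1.** *For every graph and every word, the maps $v\mapsto vs_a$ define a right action of $\mathsf W$ on the admissible $v$. For $w=s_{a_1}\cdots s_{a_k}$, the isomorphism*
$$\theta_w=\theta_{a_1}\cdots\theta_{a_k}:\mathcal F_{vw}\to\mathcal F_v$$
*depends only on $v$ and $w$. Hence, for any orbit $\mathcal O$, the rule $(w\cdot f)_v=\theta_w(f_{vw})$ defines an action of $\mathsf W$ on $\prod_{v\in\mathcal O}\mathcal F_v$ by algebra automorphisms.*

*Proof.* If two degree-preserving homomorphisms $\mathcal F_{v'}\to\mathcal F_v$ and $\mathcal F_{v''}\to\mathcal F_v$ agree on the variables, then $v'=v''$ and the maps coincide. So it suffices to check the relations of $\mathsf W$ on the variables. The relation $s_a^2=1$ is Proposition 3.1.

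Let $a\ne b$ and $g_{ab}=0$. Then $\varepsilon_b(vs_a)=\varepsilon_b(v)$, and $\theta_a$ fixes all $z_b(x)$ and $S_b(p)$. The same holds with $a$ and $b$ exchanged. Hence $\theta_a\theta_b=\theta_b\theta_a$.

Let $g_{ab}=1$. Since $\theta_a$ and $\theta_b$ are involutions, the relation $(\theta_a\theta_b)^3=\mathrm{id}$ at $v$ implies the same relation at $vs_a$ and $vs_b$, by inversion and conjugation. We may therefore assume $\nu(\alpha_a),\nu(\alpha_b)>0$. We compare $\theta_a\theta_b\theta_a$ and $\theta_b\theta_a\theta_b$, both with target $\mathcal F_v$. All six factors have sign $+$, because $\nu$ is positive on $\alpha_a$, $\alpha_a+\alpha_b$ and $\alpha_b$.

By symmetry in $a$ and $b$, it suffices to evaluate on $z_b(x)$. As $\theta_a$ fixes $z_b(x)$, we must show that $\theta_b\theta_a\theta_b(z_b(x))=\theta_a\theta_b(z_b(x))$.

The monomial $S_b(p)$ is $z_a(p)$ times a monomial free of $z_a$. By (5), (8) and continuity,
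$$\theta_a\theta_b(z_b(x))=\sum_{p\in X_b,\ p<x}\ \ \sum_{y\in X_a,\ y<p}[S_a(y)S_b(p)z_b(x)].\tag{9}$$
This holds both with target $\mathcal F_v$ and with target $\mathcal F_{vs_b}$. In each case the inner sums converge, and their degrees tend to $-\infty$ as $p\to-\infty$. So (9) has finitely many terms above each degree and can be summed in any order.

Group its terms by $y$. The monomial $S_a(y)$ is $z_b(y)$ times a monomial free of $z_b$. So each group is a sum of the form (7) for the vertex $b$, and $\theta_b$ fixes it. By continuity, $\theta_b$ sends the series (9) in $\mathcal F_{vs_b}$ to the series (9) in $\mathcal F_v$. ∎

Sections 2–4 hold verbatim over any field with any nonzero value of $t^{1/2}$, including $t=1$.

## 5. Unfolding: proofs of Theorems C and A

Let $(C_{ij})$ be any symmetrizable generalized Cartan matrix, with positive integers $d_i$ such that $d_iC_{ij}=d_jC_{ji}$. For $i\ne j$ put $e_{ij}=\gcd(d_i,d_j)$ and $g_{ij}=-C_{ij}e_{ij}/d_j$. Then $g_{ij}=g_{ji}\in\mathbb N$. Set
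$$C_{ii}(\zeta)=\zeta^{d_i}+\zeta^{-d_i},\qquad C_{ij}(\zeta)=-g_{ij}\,\frac{\zeta^{d_j}-\zeta^{-d_j}}{\zeta^{e_{ij}}-\zeta^{-e_{ij}}}\tag{10}$$
(compare [KP]). In finite type this is the matrix of §1.1. We have $C(\zeta)\operatorname{diag}(\zeta^{d_j})\in1+\zeta\operatorname{Mat}(\mathbb Z[\zeta])$. So $\tilde c_{ij}(u)$ is a well-defined integer, and it vanishes for $u<d_i$. Define $\Omega'$ and $S_{i,p}$ as in §1.1.

We now define a graph $\Gamma$ and a word.

- The vertex set is $J=\bigsqcup_iJ_i$, where $J_i=\{i\}\times\mathbb Z/2d_i\mathbb Z$.
- For $i\ne j$, the vertices $(i,\bar p)$ and $(j,\bar p')$ are joined by $g_{ij}$ edges when $p-p'\equiv e_{ij}\pmod{2e_{ij}}$. There are no other edges.
- The word is $X_{(i,\bar p)}=p+2d_i\mathbb Z$.

Identify $\mathcal M'$ with $M$ by letting $\Psi_{i,r}$ be the variable of the vertex $(i,\overline{r+d_i})$ on the interval $(r-d_i,r+d_i)$.

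**Lemma 5.1.** *Under this identification, $S_{i,p}=S_{(i,\bar p)}(p)$ and $\Omega'=\Lambda$.*

*Proof.* The variables $z_b(p)$, for $b\in J_j$ adjacent to $(i,\bar p)$, are the $\Psi_{j,p+u}$ with $u=d_j-e_{ij},\,d_j-3e_{ij},\dots,-d_j+e_{ij}$. With (10), this proves the first claim.

The matrix $\big(\sum_mF_{ij}(m)\zeta^m\big)$ is the inverse of the symmetric matrix $\big((\zeta^{-d_i}-\zeta^{d_i})C_{ij}(\zeta)\big)$. So $F_{ij}=F_{ji}$, and $\Omega'$ is skew-symmetric.

Next, $\sum_{k,u}c_{ik}(u)F_{kj}(m-u)$ equals $1$ if $i=j$ and $m$ is a positive odd multiple of $d_i$, and equals $0$ otherwise. Also $c_{ik}(u)=c_{ik}(-u)$. Hence $\Omega'(S_{i,p},\Psi_{j,s})$ equals $\operatorname{sgn}(s-p)$ if $i=j$ and $s-p$ is an odd multiple of $d_i$, and equals $0$ otherwise. This is the first condition in (3).

The second condition holds because $F_{ij}(m)=0$ for $m<d_i+d_j$. Now apply the uniqueness in Lemma 2.1. ∎

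**Proof of Theorem C.** The vertices of $J_i$ are pairwise non-adjacent. Put $\tilde s_i=\prod_{a\in J_i}s_a$ and $\theta_i=\theta_{\tilde s_i}$.

Suppose $C_{ij}C_{ji}=0,1,2$ or $3$. Then the subgraph on $J_i\cup J_j$ is a disjoint union of diagrams of type $A_1,A_2,A_3$ or $D_4$, respectively. The product $\tilde s_i\tilde s_j$ is a Coxeter element of this subgraph, so it has order $2,3,4$ or $6$. Hence $s_i\mapsto\tilde s_i$ defines a homomorphism $W\to\mathsf W$, and Theorem 4.1 gives the action.

In finite type, inspection shows that $\Gamma$ consists of two copies of one Dynkin diagram. It is the diagram of $\mathfrak g$ in types $ADE$, and the diagram listed in Theorem C otherwise. ∎

**Proof of Theorem A.** Put $v_e(\Psi_{i,r})=-r\operatorname{ht}(\omega_i)/(2d_i)$. This restricts to $\operatorname{ht}\circ\operatorname{wt}$ on $\mathcal M$. Since $v_e(A_{i,r})=1$, it is admissible, with $\nu(\alpha_a)=1/(2d_i)$ for $a\in J_i$. Put $v_w=v_ew$.

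We show by induction on the length of $w$ that $v_w=\operatorname{ht}\circ w\circ\operatorname{wt}$ on $\mathcal M$. Assume this for $w$, and let $\pm$ be the sign of $w\alpha_i$. Then $v_w(A_{i,r})=\operatorname{ht}(w\alpha_i)$. So $\varepsilon_a(v_w)=\pm$ for all $a\in J_i$, and (5) becomes (2).

Let $G$ be the set of series $1+h_1+h_2+\cdots$, where $h_k$ is a finite $\mathbb Z[t^{\pm1/2}]$-combination of products of $k$ elements $[A_{i,s}^{\mp1}]$. This is a subgroup of $\mathcal F_{v_w}^\times$, normalized by every $[m]$. By (2), $\theta_i[\Psi_{j,r}]\in[T_i^{\pm1}\Psi_{j,r}]\,G$ for all $j,r$. Comparing leading terms in the commutation relations shows that $T_i^{\pm1}$ preserves $\Omega'$. It follows that
$$\theta_i[m]\in[T_i^{\pm1}m]\,G\qquad(m\in\mathcal M').\tag{11}$$
For $m\in\mathcal M$ we have $T_i^{\pm1}m\in\mathcal M$ and $\operatorname{wt}(T_i^{\pm1}m)=s_i\operatorname{wt}m$. Hence $v_{ws_i}(m)=\deg_{v_w}\theta_i[m]=\operatorname{ht}(ws_i\operatorname{wt}m)$. This completes the induction.

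Formula (11) proves part 3. It also shows that $\theta_i$ maps $\widehat{\mathcal Y}'_t(v_{ws_i})$ into $\widehat{\mathcal Y}'_t(v_w)$, and $\widetilde{\mathcal Y}_t^{ws_i}$ into $\widetilde{\mathcal Y}_t^w$. So Theorem 4.1 gives an action on $\Pi'_t$ that preserves $\Pi_t$.

Finally, the series used in [FH1] are
$$\Sigma^+_{i,r}=1+A_{i,r}^{-1}+A_{i,r}^{-1}A_{i,r-2d_i}^{-1}+\cdots,\qquad\Sigma^-_{i,r}=-A_{i,r+2d_i}-A_{i,r+2d_i}A_{i,r+4d_i}-\cdots.$$
At $t^{1/2}=1$, formula (2) reads $\theta_i\Psi_{i,r}=\pm\Psi_{i,r}S_{i,r-d_i}\Sigma^\pm_{i,r-2d_i}$. Therefore
$$\theta_iY_{i,r}=Y_{i,r}A_{i,r-d_i}^{-1}\,\Sigma^\pm_{i,r-3d_i}\big/\Sigma^\pm_{i,r-d_i},$$
which is [FH1, Definition 3.1]. ∎

## 6. Invariants: proof of Theorem B

Return to an arbitrary word. For $p\in X_a$ with successor $p'$ in $X_a$, put
$$Y_a(p)=z_a(p^-)z_a(p^+)^{-1}\in M,\qquad E_a(p)=[Y_a(p)]+[Y_a(p)S_a(p)S_a(p')^{-1}].$$
Let $B\subset J$ consist of pairwise non-adjacent vertices. Let $\theta_B=\prod_{a\in B}\theta_a$, with any admissible target $\mathcal F_v$. Let $\mathcal K_B\subset\mathcal T$ be the subalgebra generated by the $E_a(p)$, $a\in B$, and the $z_b(x)^{\pm1}$, $b\notin B$. The *$a$-degree* of a monomial is the sum of the exponents of the variables $z_a(\cdot)$ in it.

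**Proposition 6.1.** *The map $\theta_B$ fixes $\mathcal K_B$ pointwise. Conversely, if $f\in\mathcal T$ and $\theta_B(f)\in\mathcal T$, then $f\in\mathcal K_B$.*

*Proof.* The element $E_a(p)$ is the sum (7) with $n=N_a(p')^{-1}$, $y=p^-$ and $x=p'^+$. It involves no variable of another vertex of $B$. This proves the first claim. Now let $h=\theta_B(f)\in\mathcal T$.

*Step 1: a commutation relation.* Fix $a\in B$. By mirror symmetry assume $\varepsilon_a(v)=+$, and write $U=U_a^+$. Decompose $f=\sum f_k$ and $h=\sum h_k$ by $a$-degree.

Let $\kappa$ be the automorphism that multiplies each $z_a(x)$ by $t$ and fixes the other variables. It extends to all completions. Since $\kappa S_a(p)=t^{-2}S_a(p)$, we have $\kappa\theta_B=\theta_B\kappa^{-1}$. Comparing eigenvalues gives $\theta_B(f_{-k})=h_k$.

Choose $y\ll0\ll x$. By (3), $U_a^-(x)f_{-k}=t^kf_{-k}U_a^-(x)$. Applying $\theta_B$ and (6) gives $h_kU(x)=t^kU(x)h_k$. Also $U(y)h_k=t^kh_kU(y)$ by (3). With $P=U(x)-U(y)$, we obtain
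$$(1-t^{2k})\,h_kU(y)=t^kPh_k-h_kP.$$
The right side is a finite sum. If $h_k\ne0$, then $h_kU(y)$ has infinitely many terms, since the monomials $mS_a(p)$ with $m$ in $h_k$ and $p\ll0$ cannot cancel. So $h=h_0$ and $Ph=hP$.

Thus each monomial $m$ of $h$ is uniquely of the form $n\prod_{a\in B,\,p}Y_a(p)^{u_{a,p}(m)}$, where $n$ involves no vertex of $B$. By (3), $\Lambda(S_a(p),m)=-2u_{a,p}(m)$. Writing $h=\sum c_m[m]$, we get for every $a\in B$
$$\sum_m\sum_{p\in X_a}c_m\big(t^{u_{a,p}(m)}-t^{-u_{a,p}(m)}\big)[mS_a(p)]=0.$$
In particular:

(†) If $m$ occurs in $h$ and $u_{a,p}(m)\ne0$, then $mS_a(p)S_a(p')^{-1}$ occurs in $h$ for some $p'\in X_a\setminus\{p\}$.

*Step 2: a dominant monomial.* Call $m$ *dominant* if all $u_{a,p}(m)\ge0$. We show that if $h\ne0$, then $h$ contains a dominant monomial.

For $p<p'$, the exponents $u_{a,\cdot}$ of $S_a(p)S_a(p')^{-1}$ are $-1$ at $p$ and $p'$, and $-2$ at the letters in between. All its other exponents $u$ vanish.

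Order the letters $(a,p)$, $a\in B$, first by $a$ and then by $p$. Choose $m_0$ in $h$ with lexicographically largest exponent vector. Suppose $u_{a,p}(m_0)<0$. Among the monomials of $h$ whose exponents before $(a,p)$ agree with those of $m_0$, choose $m$ with $u_{a,p}(m)$ minimal, and apply (†). If $p'<p$, the new monomial is lexicographically larger than $m_0$. If $p'>p$, it contradicts the minimality of $u_{a,p}(m)$. Hence $m_0$ is dominant.

*Step 3: reduction.* Put $|m|=\sum u_{a,p}(m)$. For dominant $m$, multiply $[n]\prod E_a(p)^{u_{a,p}(m)}$ by a suitable power of $t^{1/2}$. This gives an element $E(m)\in\mathcal K_B$ equal to $[m]$ plus terms $[m']$ with $|m'|<|m|$.

Subtract multiples of the $E(m)$ from $h$ to remove its dominant monomials, in decreasing order of $|m|$. Dominant monomials have $|m|\ge0$, so the process stops. The remainder lies in $\mathcal T\cap\theta_B(\mathcal T)$ and has no dominant monomial. By Step 2 it is zero. Hence $h\in\mathcal K_B$. Then $\theta_B(h)=h=\theta_B(f)$, so $f=h$. ∎

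**Proof of Theorem B.** For $a=(i,\bar p)$ we have $Y_a(p)=Y_{i,p}$ and $E_a(p)=[Y_{i,p}]+[Y_{i,p}A_{i,p+d_i}^{-1}]$. So $K_{i,t}\subset\mathcal K_{J_i}$, and 1 implies 2. Clearly 2 implies 3.

Assume 3. By Proposition 6.1, $f\in\mathcal K_{J_i}$ for all $i$. So $f$ has $a$-degree zero for every $a\in J$, which means $f\in\mathcal Y_t$. In Step 3 with $B=J_i$, all the multipliers then lie in $\mathbb Z[t^{\pm1/2}]$ and all the $E(m)$ lie in $K_{i,t}$. Hence $f\in\bigcap_iK_{i,t}=K_t$. ∎

The proposition also shows that $K_t$ is fixed by the larger group $\mathsf W$.

## 7. Quantum $Q$-variables: proof of Theorem D

### 7.1 The $QQ$-system

If $\varepsilon_a(v)=+$, then (5) and (4) give the following identity in $\mathcal F_v$:
$$z_a(p^-)\,\theta_a(z_a(p^+))-t^{-1}\theta_a(z_a(p^-))\,z_a(p^+)=t^{-1/2}z_a(p^-)S_a(p)z_a(p^+)=N_a(p).$$
The factors of $N_a(p)$ commute, by (3).

For Theorem D, take $v=v_w$ and $a=(i,\bar p)$. The sign is $+$ because $w\alpha_i>0$. Applying $\theta_w:\mathcal F_{v_w}\to\mathcal F_{v_e}$ gives the stated system. The series $\theta_w[\Psi_{i,r}]$ depends only on $w\omega_i$ and $r$, because the stabilizer of $\omega_i$ is generated by the $s_j$, $j\ne i$.

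### 7.2 The closed formula

Take an arbitrary word. Let $\mathsf e_a,\mathsf f_a$ be the Chevalley generators of $U_t(\mathsf g)$. For a weight $\mu$ write $\mu_a=\langle\mu,\alpha_a^\vee\rangle$. Let $V$ be the integrable simple module of dominant highest weight $\lambda$, with highest weight vector $\xi_\lambda$. Its extremal vectors are defined by $\xi_{s_b\mu}=\mathsf f_b^{(\mu_b)}\xi_\mu$ for $\mu\in\mathsf W\lambda$ with $\mu_b\ge0$. For such $\mu$ and for $\eta\in V$, write the weight-$\mu$ component of $\eta$ as $\langle\eta:\xi_\mu\rangle\,\xi_\mu$.

Fix $x\notin\bigcup_aX_a$. List the letters to the left of $x$ as $(a_1,p_1),(a_2,p_2),\dots$, with $p_1\ge p_2\ge\cdots$. Put $S_l=S_{a_l}(p_l)$ and $z^\lambda=\prod_az_a(x)^{\lambda_a}$. For a finitely supported sequence $\mathbf k=(k_1,k_2,\dots)$ in $\mathbb N$, put
$$S^{\mathbf k}=\prod_lS_l^{k_l},\qquad\mathsf f^{(\mathbf k)}=\cdots\mathsf f_{a_2}^{(k_2)}\mathsf f_{a_1}^{(k_1)}.$$

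**Theorem 7.1.** *Let $w\in\mathsf W$. Let $v$ be admissible, with slope positive on every root $\beta>0$ such that $w^{-1}\beta<0$. Then in $\mathcal F_v$,*
$$\theta_w[z^\lambda]=\sum_{\mathbf k}\big\langle\mathsf f^{(\mathbf k)}\xi_\lambda:\xi_{w\lambda}\big\rangle\,[z^\lambda S^{\mathbf k}].\tag{12}$$
*All the coefficients lie in $\mathbb N[t^{\pm1}]$.*

For the proof, fix $b\in J$ and let $\mathcal F_v$ act on $\mathcal F_v\otimes V$ by left multiplication. For $s,u\in\mathcal F_v$ with $u\ne0$, define operators on the part of weight $\mu$ by
$$L_a(s)=\sum_{k\ge0}t^{-k\mu_a/2}s^k\otimes\mathsf f_a^{(k)},\qquad R(u)=\sum_{j\ge0}t^{-\mu_b(\mu_b+j)/2}u^{\mu_b+j}\otimes\mathsf e_b^{(j)}.$$
The sums are finite on each vector. Decompose $V$ into $b$-strings with weight bases $\eta_k=\mathsf f_b^{(k)}\eta_0$, $0\le k\le N$, where $\mathsf e_b\eta_0=0$. Define $\sigma:V\to V$ on each string by
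$$\sigma\eta_{N-i}=(-1)^it^{-i(N+1-i)}\eta_i.$$
It maps weight $\mu$ to weight $s_b\mu$. Part (c) below is a variant of the triple exponential formula for Lusztig's symmetries [S].

**Lemma 7.2.**

(a) *If $ss'=t^{-2}s's$, then $L_b(s)L_b(s')=L_b(s+s')$.*

(b) *If $a\ne b$, $g=g_{ab}$ and $us=t^gsu$, then $L_a(t^{-g^2/2}u^gs)\,R(u)=R(u)\,L_a(s)$.*

(c) *$R(u)=L_b(u^{-1})\,\sigma\,L_b(u)$.*

*Proof.* Write $\binom nk_t$ for the balanced $t$-binomial coefficient.

(a) On weight $\mu$, the coefficient of $\mathsf f_b^{(n)}$ on the left is
$$t^{-n\mu_b/2}\sum_{k+l=n}t^{kl}\binom nk_ts^ks'^{\,l}=t^{-n\mu_b/2}(s+s')^n.$$

(b) The operators $\mathsf e_b$ and $\mathsf f_a$ commute, and $(t^{-g^2/2}u^gs)^k=t^{-g^2k^2/2}u^{gk}s^k$. On weight $\mu$, put $n=\mu_b+gk$. On each side, the coefficient of $\mathsf f_a^{(k)}\mathsf e_b^{(j)}$ has the form $t^{-\gamma/2}u^{n+j}s^k$. On the left,
$$\gamma=k(\mu_a-gj)+g^2k^2+\mu_b(\mu_b+j)+2gk(\mu_b+j).$$
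On the right, $\gamma=k\mu_a+n(n+j)$. These are equal.

(c) We have $\mathsf f_b^{(l-k)}\eta_k=\binom lk_t\eta_l$ for $l\ge k$, and $\mathsf e_b^{(k-l)}\eta_k=\binom{N-l}{N-k}_t\eta_l$ for $l\le k$. Compare the coefficients of $\eta_l$ in the images of $\eta_k$. On the right, sum over the paths $\eta_k\to\eta_{N-i}\to\eta_i\to\eta_l$. After division by $t^{-(N-2k)(N-k-l)/2}u^{N-k-l}$, the claim becomes
$$\binom{N-l}{N-k}_t=\sum_{i=0}^{N-k}(-1)^it^{-i(k+1)-l(N-k-i)}\binom{N-i}k_t\binom li_t.$$
This follows from the identities [L, 1.3.1]
$$\binom{m+l}n_t=\sum_{i=0}^nt^{mi-l(n-i)}\binom m{n-i}_t\binom li_t,\qquad\binom mn_t=(-1)^n\binom{n-m-1}n_t,$$
on taking $m=-k-1$ and $n=N-k$ in the first. ∎

*Proof of Theorem 7.1.* Put
$$G_l=L_{a_l}(S_l)\cdots L_{a_1}(S_1)\big([z^\lambda]\otimes\xi_\lambda\big)\in\mathcal T\otimes V.$$
If $\mathbf k$ is supported in $\{1,\dots,l-1\}$ and $\mu=\lambda-\sum_jk_j\alpha_{a_j}$, then Lemma 2.1 gives $\Lambda(S_l,z^\lambda S^{\mathbf k})=\mu_{a_l}$. By induction on $l$, it follows that
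$$G_l=\sum_{\operatorname{supp}\mathbf k\subset\{1,\dots,l\}}[z^\lambda S^{\mathbf k}]\otimes\mathsf f^{(\mathbf k)}\xi_\lambda.\tag{13}$$

*Step 1: one reflection.* Suppose $\varepsilon_b(v)=+$, and put $U_l=\sum_{j>l,\ a_j=b}S_j\in\mathcal F_v$. We claim that
$$(\theta_b\otimes1)G_l=R(U_l)G_l.\tag{14}$$
For $l=0$ this is (8). For the inductive step it suffices to show that
$$L_{a_l}(\theta_bS_l)\,R(U_{l-1})=R(U_l)\,L_{a_l}(S_l).$$

If $a_l\ne b$, then $U_{l-1}=U_l$, and this follows from (8) and Lemma 7.2(b).

If $a_l=b$, then $U_{l-1}=U_l+S_l$ and $U_lS_l=t^{-2}S_lU_l$. By (6), $\theta_bS_l+U_{l-1}^{-1}=U_l^{-1}$. Applying $\theta_b$ to $S_lU_b^-(p_l^+)=t^{-2}U_b^-(p_l^+)S_l$ gives $(\theta_bS_l)U_{l-1}^{-1}=t^{-2}U_{l-1}^{-1}(\theta_bS_l)$. By Lemma 7.2(a) and (c), both sides equal $L_b(U_l^{-1})\,\sigma\,L_b(U_{l-1})$. This proves (14).

*Step 2: induction on length.* Formula (12) is trivial for $w=e$. Suppose it holds for $w$. Let $s_bw>w$, and let $v$ satisfy the hypothesis for $s_bw$. Then $\varepsilon_b(v)=+$, and $vs_b$ satisfies the hypothesis for $w$.

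Put $\mu=w\lambda$. No $\mu+j\alpha_b$ with $j>0$ is a weight of $V$, and $\sigma\xi_{s_b\mu}=\xi_\mu$. So (14) and Lemma 7.2(c) give
$$\theta_b\langle G_l:\xi_\mu\rangle=\langle L_b(U_l)G_l:\xi_{s_b\mu}\rangle.\tag{15}$$
By (13), the inductive hypothesis and continuity, the left side tends to $\theta_{s_bw}[z^\lambda]$ as $l\to\infty$.

By Lemma 7.2(a), $L_b(U_l)$ is the limit of the ordered products of the $L_b(S_j)$ with $j>l$ and $a_j=b$. The computation of (13) then identifies the right side of (15) with a part of the sum (12) for $s_bw$. It is the part where $k_j=0$ whenever $j>l$ and $a_j\ne b$.

These parts increase with $l$ and exhaust the sum. Distinct $\mathbf k$ give distinct monomials, by Lemma 2.1. Since the parts converge, the whole sum is a $v$-series and equals their limit. This proves (12).

*Step 3: positivity.* The Cartan matrix of $\mathsf g$ is symmetric. So a product of divided powers is an $\mathbb N[t^{\pm1}]$-combination of canonical basis elements [L, 14.4.13]. Applied to $\xi_\lambda$, each such element gives zero or a canonical basis vector of $V$ [L, 14.4.11]. The vector $\xi_{w\lambda}$ belongs to this basis [L, §28.1]. ∎

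To finish the proof of Theorem D, take $v=v_e$, whose slope is positive on all positive roots. Take $\lambda$ to be the fundamental weight at the vertex $(i,\overline{r+d_i})$, and take $x=r+\frac12$. Then $z^\lambda=\Psi_{i,r}$, so (12) is a formula for $Q_{w\omega_i,r}$. If $\mathfrak g$ has type $A$ or $B$, the components of $\Gamma$ have type $A$, so $V$ is minuscule. Each $\mathsf f^{(\mathbf k)}\xi_\lambda$ is then zero or an extremal vector, and the coefficients are $0$ or $1$. ∎
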